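\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\setenumerate[1]{label=(\roman*)}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\bP}{\mathrm{bP}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BSO}{\mathrm{BSO}}
\newcommand{\SG}{\mathrm{SG}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}
\newcommand{\TO}{\mathrm{Top}/\mathrm{O}}
\newcommand{\cokJ}{\mathrm{Cok}\,J}
\newcommand{\coker}{\mathrm{coker}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfK}{\mathbf{K}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
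\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{Nielsen realisation for high-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kupers asked whether the mapping class group $\pi_0\,\Diff^+(S^n)\cong\Theta_{n+1}$ can be realised by a group of diffeomorphisms of $S^n$. We show that it cannot for any $n\equiv0,2,6\pmod 8$ with $n\ge6$, and that it can for $n=7,12,15,23,28$. Moreover, we determine in every dimension which subgroups of prime order of $\bP_{n+2}\le\Theta_{n+1}$ can be realised. The Kervaire sphere is always the class of an involution, whereas the Milnor sphere is never the class of a diffeomorphism of finite order.
\end{abstract}

\maketitle

\tableofcontents

An orientation-preserving diffeomorphism $g$ of $S^n$ determines a homotopy sphere $[g]=D^{n+1}\cup_gD^{n+1}$. For $n\ge5$, which we assume throughout, theorems of Smale and Cerf show that this identifies $\pi_0\,\Diff^+(S^n)$ with Kervaire and Milnor's finite abelian group $\Theta_{n+1}$ \cite{KM}. Call a subgroup of $\Theta_{n+1}$ \emph{realisable} if the homomorphism $\Diff^+(S^n)\to\Theta_{n+1}$ has a section over it. The following Nielsen realisation problem is due to Kupers \cite[Question 1.3]{MT}:
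\begin{enumerate}[leftmargin=1cm]
\item[(K)] \emph{Is $\Theta_{n+1}$ realisable?}
\end{enumerate}
The group $\Theta_{n+1}$ is unknown for large $n$. Its well-understood part is the cyclic subgroup $\bP_{n+2}$ of boundaries of parallelisable manifolds. This vanishes for odd $n$, and is generated by the \emph{Kervaire sphere} for $n\equiv0\pmod4$ and by the \emph{Milnor sphere} for $n\equiv2\pmod 4$. So the part of (K) that one can hope to answer in closed form in all dimensions is:
\begin{enumerate}[leftmargin=1cm]
\item[(B)] \emph{Is $\bP_{n+2}$ realisable? If not, which of its subgroups of prime order are?}
\end{enumerate}
In this work we
\begin{itemize}[leftmargin=1cm]
\item answer (K) negatively in three quarters of all even dimensions,
\item answer (K) positively in five dimensions with $\Theta_{n+1}\neq0$, and
\item answer (B) in all dimensions.
\end{itemize}

\subsection*{Realising the mapping class group}
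The answer to (K) is negative in general, but it depends on the dimension.

\begin{bigthm}\label{thm:A}
The homomorphism $\Diff^+(S^n)\to\pi_0\,\Diff^+(S^n)\cong\Theta_{n+1}$
\begin{enumerate}
\item has no section if $n\equiv0,2,6\pmod8$, and
\item has a section if $n\in\{7,12,15,23,28\}$, although $\Theta_{n+1}\neq0$ in these cases.
\end{enumerate}
\end{bigthm}

We do not decide (K) for the remaining $n$ that are odd or congruent to $4$ modulo $8$. In these dimensions $\bP_{n+2}$ is realisable by the next theorem, so any obstruction has to involve the cokernel of the $J$-homomorphism.

\subsection*{Boundaries of parallelisable manifolds}
For an odd prime $p$, write $\ord_p(2)$ for the order of $2$ in $\bfF_p^\times$.

\begin{bigthm}\label{thm:B}
Let $n$ be even. The group $\bP_{n+2}$ is realisable if and only if $n\equiv0\pmod4$. For a prime $p$ dividing its order, the subgroup of order $p$ is realisable if and only if
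\begin{enumerate}
\item $p=2$ and $n\not\equiv6\pmod8$, or
\item $p$ is odd and $\ord_p(2)$ is a proper divisor of $n/2$.
\end{enumerate}
\end{bigthm}

In particular, a nontrivial group $\bP_{n+2}$ has no nontrivial realisable subgroup precisely when $n/2$ is a prime congruent to $3$ modulo $4$. Table~\ref{tab} lists the first cases.

\begin{table}[h]
\begin{tabular}{c|l|c}
\toprule
$n$&$|\bP_{n+2}|$&realisable prime orders\\ \midrule
$6$&$2^2\cdot7$&none\\
$10$&$2^5\cdot31$&$2$\\
$14$&$2^6\cdot127$&none\\
$18$&$2^9\cdot7\cdot73$&$2,\ 7$\\
$22$&$2^{10}\cdot23\cdot89\cdot691$&none\\
$26$&$2^{13}\cdot8191$&$2$\\
$30$&$2^{14}\cdot7\cdot31\cdot151\cdot3617$&$7,\ 31$\\ \bottomrule
\end{tabular}
\medskip
\caption{Theorem~\ref{thm:B} for $n\equiv2\pmod4$ and $n\le30$.}\label{tab}
\end{table}

\subsection*{Diffeomorphisms of arbitrary finite order}
A mapping class might contain a diffeomorphism of finite order even if the subgroup it generates is not realisable. For the Milnor sphere this does not happen.

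\begin{bigthm}\label{thm:C}
For $n\equiv2\pmod4$, no diffeomorphism of $S^n$ of finite order represents a generator of $\bP_{n+2}$.
\end{bigthm}

\begin{bigcor}\label{cor:D}
For $n\equiv2\pmod4$ and a generator $\Sigma\in\bP_{n+2}$, the manifold $(S^n\times S^1)\sharp\Sigma$ admits no metric of nonnegative Ricci curvature.
\end{bigcor}

\begin{nrem}[Collar twists]
Our starting point is an idea of Bustamante, Krannich, Kupers, and Tshishiku \cite{BKKT}. They compare an exotic torus $T^d\sharp\Sigma$ with its linear topological model, and use that a loop of rotations of the disc carrying $\Sigma$ leaves behind a mapping class. This is the collar twist of $\Sigma$, which equals $\eta\cdot\Sigma$ by results of Kreck and Levine. For them this class obstructs a splitting. We use it to construct splittings: we stop a loop of rotations after one $p$th of a turn, and change the smooth structure so that the endpoint stays smooth but the path does not. The actions in Theorem~\ref{thm:B}~(ii) are also built from a loop of rotations, which there twists the normal bundle of a fixed $2$-sphere. The matching obstructions come from the equivariant index theorem.
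\end{nrem}

\begin{nrem}[Earlier work]\
\begin{enumerate}[leftmargin=*]
\item Mann and Tshishiku \cite{MT} record (K) as open, with some cases covered by work of Schultz. The closest earlier work is his paper \cite{SchA} on isotopy classes of periodic diffeomorphisms of spheres. We have not had access to its text, so we claim no priority for the existence of exotic periodic diffeomorphisms, for Proposition~\ref{prop:twist}, or for individual dimensions in Theorem~\ref{thm:A}. Our main contributions are the classification in Theorem~\ref{thm:B} and the obstruction in all orders in Theorem~\ref{thm:C}.
\item Proposition~\ref{prop:twist} is a version for finite groups of constructions of circle actions by Bredon \cite{Bredon} and Brumfiel \cite{Bru71}; see also \cite{BQ}. Symmetries of plumbings were used to construct circle actions in \cite{Sch72}. Composing an exotic diffeomorphism with a linear involution that conjugates it to its inverse is a device from \cite{ADPR}, where it yields exotic free involutions.
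\item The role of $\ord_p(2)$ for actions with $2$-dimensional fixed set was discovered by Ewing \cite{Ewing}, and such actions were studied further by Schultz \cite{SchB}. Lemma~\ref{lem:ewing} is essentially Ewing's, and the surgery argument in Section~\ref{sec:surgery} follows Schultz's method of knot invariants.
\item For homotopy coherent actions of finite groups on spheres, as opposed to the strict ones considered here, see \cite{KRW}.
\end{enumerate}
\end{nrem}

\section{Twists, commutators, and the proof of Theorem~\ref{thm:A}~(ii)}

After some recollections, we give two constructions of periodic diffeomorphisms.

\subsection{Homotopy spheres and mapping tori}\label{sec:recall}
Smoothings of a compact smooth manifold $Y$ of dimension at least $5$ relative to its boundary are classified up to concordance by $[Y/\partial Y,\TO]$ \cite[Essay IV]{KS}. The space $\TO$ is an infinite loop space with finite homotopy groups, and $\Theta_d\cong\pi_d\,\TO$ for $d\ge5$. The \emph{normal invariant} $\Theta_d\to\pi_d\,\GO$ has kernel $\bP_{d+1}$ and lands in the subgroup $\coker(J)_d$. It is compatible with multiplication by elements of the stable stems. We use the following facts.
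\begin{enumerate}[(a),leftmargin=*]
\item At any prime $p$ there is a splitting $\GO\simeq\BSO\times\cokJ$, where $\cokJ$ is a retract of $\SG$ \cite[Chapter 5]{MM}. For odd $p$ it can be chosen as a splitting of $H$-spaces \cite[Chapters V and VIII]{May}.
\item At an odd prime, $\cokJ\to\GO$ lifts to $\TO$. Indeed $\mathrm{G}/\mathrm{Top}\simeq\BSO$ at odd primes \cite[Chapter 4]{MM}, and $\cokJ$ has trivial reduced $K$-theory \cite{HS}.
\item The mapping torus $M_g$ of $g\in\Diff^+(S^n)$ is diffeomorphic to $(S^n\times S^1)\sharp[g]$. Surgery on a circle generating the fundamental group of $(S^n\times S^1)\sharp\Sigma$ yields $\Sigma$, with either framing. So $M_g$ determines $[g]$ up to sign.
\end{enumerate}

\subsection{Twisting along a rotation}
For a prime $p$, let $\alpha_1$ generate the $p$-torsion in the stable stem of degree $2p-3$, so $\alpha_1=\eta$ if $p=2$.

\begin{prop}\label{prop:twist}
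Let $\Sigma\in\Theta_d$ with $d\ge7$ and $p\cdot\Sigma=0$, and set $n=d+2p-4$. There is a $g\in\Diff^+(S^n)$ of order $p$ such that $[g]$ and $\alpha_1\cdot\Sigma$ generate the same subgroup of $\Theta_{n+1}$.
\end{prop}

\begin{proof}
Write $R_t$ for scalar multiplication by $e^{2\pi it/p}$, and $L^j$ for the $j$-skeleton of the standard infinite lens space. Let $L=L^{2p-1}=S(\bfC^p)/\langle R_1\rangle$ and $S^1=\bfR/\bfZ$, and consider
\[Q\colon S^{2p-1}\times S^1\longrightarrow L,\qquad Q(z,t)=[R_tz].\]
The map $(z,t)\mapsto[R_t(z,\sqrt{1-|z|^2})]$ exhibits $L^{2p+1}$ as $L\cup_Q(D^{2p}\times S^1)$.

The stable homotopy groups of the Moore space $P=L^4/L^2=S^3\cup_pe^4$ vanish in degrees $4\le i\le2p-1$. In degree $2p$ the group has order $p$ and is generated by $\alpha_1$ on the bottom cell. Hence the quotient map $L^4\to P$ extends to a stable map $\psi\colon L^{2p}\to P$. The composite $\psi Q$ is null on $S^1$ for connectivity reasons, and on $S^{2p-1}$ because there $Q$ is the attaching map of the top cell of $L^{2p}$. So $\psi Q$ is the collapse onto the top cell followed by a stable map $\theta\colon S^{2p}\to P$.

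If $\theta$ were null, then $\psi|_L$ would extend over $L^{2p+1}$. The generator of $\oH^3(L^{2p+1};\bfF_p)$ would then be pulled back from $P$, and so be annihilated by $\mathcal P^1$, or by $\mathrm{Sq}^2$ if $p=2$. This is not the case, so $\theta$ is a unit multiple of $\alpha_1$.

Now let $R_t$ act on $S^n=S(\bfR^{d-3}\oplus\bfC^p)$ through the second summand. The complement of the fixed set of $R_1$ is $\bfR^{d-3}\times S^{2p-1}$, with quotient $\bfR^{d-3}\times L$. Since $p\cdot\Sigma=0$, the map $S^d\to\TO$ classifying $\Sigma$ extends over $S^{d-3}\wedge P$. As $\TO$ is an infinite loop space, we may precompose with $\psi$ to obtain
\[\xi\colon S^{d-3}\wedge L_+\longrightarrow\TO.\]
This classifies a smoothing of $\bfR^{d-3}\times L$ which is standard outside a compact set. Lifting it gives a smoothing $S$ of $S^n$ for which $g=R_1$ is a diffeomorphism.

The path $R_t$ identifies the mapping torus of $R_1$ with $S^n\times S^1$, smoothly for the standard structures. The new smoothing of the mapping torus is pulled back from that of $\bfR^{d-3}\times L$ along a circle bundle, so it is classified by
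\[S^n\times S^1\longrightarrow S^{d-3}\wedge(S^{2p-1}\times S^1)_+\xrightarrow{\ \id\wedge Q\ }S^{d-3}\wedge L_+\xrightarrow{\ \xi\ }\TO.\]
By the above, this is the collapse onto the top cell followed by a unit multiple $\Sigma'$ of $\alpha_1\cdot\Sigma$. It is null on $S^n$, so $S$ is diffeomorphic to $S^n$. Moreover $M_g\cong(S^n\times S^1)\sharp\Sigma'$, so $[g]=\pm\Sigma'$ by (c).
\end{proof}

\begin{rem}
For $p=2$ we have $S=S^n\sharp\Sigma\sharp\Sigma$ and $g$ exchanges the two copies of $\Sigma$. The proposition then says that this exchange represents the collar twist of $\Sigma$.
\end{rem}

\begin{cor}\label{cor:two-mod-eight}
For $n\equiv2\pmod8$, the subgroup of order $2$ of $\bP_{n+2}$ is realisable.
\end{cor}

\begin{proof}
The Kervaire invariant vanishes in these dimensions \cite{BP}, so $\Theta_n\cong\pi_n\,\GO$. Work at the prime $2$, and let $\Sigma$ correspond to the generator of the summand $\pi_n\,\BSO\cong\bfZ/2$ from (a). As $\pi_{n+1}\,\BSO=0$, we have $\eta\cdot\Sigma\in\bP_{n+2}$. By Proposition~\ref{prop:twist} it suffices to show that $\eta\cdot\Sigma\neq0$.

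Otherwise $\Sigma$ extends to a map $S^n\cup_\eta e^{n+2}\to\TO$. Its composite with $\TO\to\GO$ and the projection to the factor $\BSO$ is nontrivial on $S^n$. It is also rationally trivial, because $\TO$ is. This is impossible, since $\widetilde{KO}(S^n\cup_\eta e^{n+2})\cong\widetilde{KO}(\bfC P^2)\cong\bfZ$ is torsion-free.
\end{proof}

\subsection{Reversing a commutator}
Let $A\colon\bfR^a\to\SO(b)$ and $B\colon\bfR^b\to\SO(a)$ be smooth and equal to the identity outside a compact set. The diffeomorphisms
\[\Phi(x,y)=(x,A(x)y)\quad\text{and}\quad\Psi(x,y)=(B(y)x,y)\]
of $\bfR^a\times\bfR^b$ preserve $|x|$ and $|y|$, so $c=\Phi\Psi\Phi^{-1}\Psi^{-1}$ has compact support. Its class $\sigma(A,B)\in\Theta_{a+b+1}$ is Milnor's plumbing pairing \cite{Milnor,Lawson}. It is bilinear in the homotopy classes of $A$ and $B$. Up to sign, it is the boundary of the plumbing of the disc bundles over $S^{a+1}$ and $S^{b+1}$ clutched by the images of $A$ in $\SO(b+1)$ and of $B$ in $\SO(a+1)$. Note that if an involution $u$ satisfies $ucu=c^{-1}$, then $(cu)^2=\id$.

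\begin{prop}\label{prop:kervaire}
For $n\equiv0\pmod4$, the Kervaire sphere is the class of an orientation-preserving involution of $S^n$.
\end{prop}

\begin{proof}
Set $a=b=n/2$. The odd-dimensional sphere $S^{a+1}$ has a nowhere vanishing vector field, so its tangent bundle is clutched by a class $A\in\pi_a\,\SO(a)$. Then $\sigma(A,A)$ is the Kervaire sphere. The flip $s(x,y)=(y,x)$ conjugates $\Phi$ to $\Psi$ and $\Psi$ to $\Phi$, so $scs=c^{-1}$. Thus $cs$ is an involution of $S^n=\bfR^n\cup\{\infty\}$. Since $a$ is even, $s$ lies in $\SO(n)$, so $[cs]=[c]$.
\end{proof}

\begin{prop}\label{prop:seven}
For $n=7,15$, the generator of $\Theta_{n+1}\cong\bfZ/2$ is the class of an orientation-preserving involution of $S^n$.
\end{prop}

\begin{proof}
Let $\bfK$ be the quaternions or the octonions, of dimension $a=(n+1)/2$, and take $\bfR^a=\bfK$ and $\bfR^b=\mathrm{Im}\,\bfK$. Let $f\colon\bfK\to S(\bfK)$ be a compactly supported representative of $\eta\in\pi_a\,S^{a-1}$, and let $A(x)$ be conjugation by $f(x)$. It is known that $\sigma(A,B)\neq0$ for some $B\in\pi_{a-1}\,\SO(a)$; see \cite{Frank} and \cite[\S12]{Stolz}. This group is generated by left and right multiplication. So we may take $B(y)$ to be either left or right multiplication by $h(y)$, where $h\colon\mathrm{Im}\,\bfK\to S(\bfK)$ is a compactly supported map of degree $\pm1$ which commutes with all automorphisms of $\bfK$.

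Let $s$ be the automorphism of $\bfK$ that fixes a subalgebra of half the dimension and negates its orthogonal complement. Its $(-1)$-eigenspace has dimension $a/2$, and that of $v\mapsto s(\bar v)$ has dimension $a/2-1$. The Hopf map $S^3\to\bfC P^1$ commutes with complex conjugation, which negates two coordinates in the source and one in the target. Suspending it by trivial and sign representations, we may therefore choose $f$ with $f(sx)=s(f(x))^{-1}$.

Let $s$ act diagonally on $\bfK\times\mathrm{Im}\,\bfK$. It preserves the orientation, and $s\Phi s=\Phi^{-1}$ and $s\Psi s=\Psi$. So $u=\Phi s$ is an involution with $u\Phi u=\Phi^{-1}$ and $u\Psi u=\Phi\Psi\Phi^{-1}$, which gives $ucu=c^{-1}$. It extends to an involution of $S^n$ along the open embeddings
\[\bfR^a\times\bfR^{b}\subset\bfR^a\times S^{b}\subset S(\bfR^a\oplus\bfR^{b+1})=S^n,\]
because it is fibrewise orthogonal and agrees with $s$ for large $|x|$. The classes of the involutions $u$ and $cu$ differ by $\sigma(A,B)$, so one of them is nontrivial.
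\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}~(ii)}
The cases $n=7,15$ are Proposition~\ref{prop:seven}. For the others we apply Proposition~\ref{prop:twist}, using the tables in \cite[Appendix A3]{Ravenel} and \cite{IWX}.

The groups $\Theta_{13}$ and $\Theta_{29}$ have order $3$, and are detected by $\alpha_1\beta_1$ and $\alpha_1\beta_2$ in the cokernel of $J$. Here $\beta_1$ and $\beta_2$ are normal invariants of homotopy spheres of order $3$ and dimensions $10$ and $26$. This gives the cases $n=12,28$.

The group $\Theta_{24}$ has order $2$ and is detected by $\eta\cdot\sigma\eta_4$. The element $\sigma\eta_4\in\coker(J)_{23}$ has order $2$. It lifts to an element of order $2$ of $\Theta_{23}$, since $\Theta_{23}\to\coker(J)_{23}$ is split surjective \cite{Bru68}. This gives the case $n=23$.\qed

\section{Index obstructions and the proofs of Theorems~\ref{thm:A}~(i) and \ref{thm:C}}

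We will use Smith's theorem without further mention: the fixed set of a $p$-group acting on a mod $p$ homology sphere is a mod $p$ homology sphere. For an orientation-preserving action of a cyclic $p$-group on an even-dimensional sphere, the fixed set is nonempty by the Lefschetz theorem and has even dimension. Its rational Pontryagin classes vanish, by the signature theorem.

\subsection{Closing up the mapping torus}
Let $n=4k-2$. Write $|B_{2k}|/4k=n_k/j_k$ in lowest terms, where $B_{2k}$ is the Bernoulli number, and set $a_k=1$ for even $k$ and $a_k=2$ for odd $k$. By \cite{MK,KM} and the known order of the image of $J$ (see \cite{Levine}), we have
\[|\bP_{4k}|=a_k2^{2k-2}(2^{2k-1}-1)n_k.\]
A homotopy sphere bounding a parallelisable manifold of signature $8b$ is standard if and only if $|\bP_{4k}|$ divides $b$. For a closed almost parallelisable $4k$-manifold $X$, there is an integer $y(X)$ such that, up to signs,
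\begin{equation}\label{equ:numbers}
\begin{gathered}
\mathrm{sign}(X)=8\,|\bP_{4k}|\,y(X),\qquad\hat A(X)=a_kn_k\,y(X),\\
\ch_{2k}(TX\otimes\bfC)[X]=a_kj_k\,y(X).
\end{gathered}
\end{equation}
A prime $p$ divides $j_k$ if and only if $p-1$ divides $2k$. Hence $n_k$ is odd, and an odd prime dividing $|\bP_{4k}|$ does not divide $j_k$.

\begin{lem}\label{lem:closing}
Let $g\in\Diff^+(S^{4k-2})$ have order $m$ and satisfy $[g]\in\bP_{4k}$. Let $C_m$ act on $S^n\times D^2$ by $(g,e^{2\pi i/m})$. This action extends to a closed $(2k-1)$-connected almost parallelisable $4k$-manifold $X\supset S^n\times D^2$, freely on the complement, such that $[g]=0$ if and only if $m$ divides $y(X)$.
\end{lem}

\begin{proof}
The quotient $(S^n\times S^1)/C_m$ is diffeomorphic to $M_g$. So it bounds $Z=(D^{n+1}\times S^1)\natural W$, where $W$ is a $(2k-1)$-connected parallelisable manifold with boundary $[g]$, say of signature $8b$. Let $X$ be the union of $S^n\times D^2$ and the $m$-fold cyclic cover of $Z$. It arises from this cover by attaching a $2$-handle, which cancels the $1$-handle, and a top handle. So the complement of a disc in $X$ is a boundary connected sum of $m$ copies of $W$. Thus $mb=\pm|\bP_{4k}|\,y(X)$, which implies the claim.
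\end{proof}

\subsection{Involutions}

\begin{lem}\label{lem:dirac}
Let $Y$ be a closed simply connected spin manifold of dimension $2l\ge4$ with a nontrivial orientation-preserving involution. Suppose that the fixed set $F$ is a mod $2$ homology sphere and that $TY|_F$ is stably trivial. Then both lifts of the involution to the spinor bundle have trace zero on the index of the Dirac operator.
\end{lem}

\begin{proof}
We use the fixed point formula \cite{AB,AS}. If $\dim F>0$, it expresses the trace as the integral over $F$ of a polynomial in the rational Pontryagin classes of $F$ and of its normal bundle. These all vanish. If $F$ consists of two points, then the trace is a sum of two terms of absolute value $2^{-l}$. It also lies in $\bfZ[i]$, as the lifts have order dividing $4$. So it is zero.
\end{proof}

Write $\alpha\colon\Theta_{8l+1}\to\bfZ/2$ for the $\alpha$-invariant. On closed spin manifolds of dimension $8l+1$, this is the bordism invariant given by the parity of the complex dimension of the space of harmonic spinors \cite[\S II.7]{LM}.

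\begin{prop}\label{prop:involutions}
Let $g\in\Diff^+(S^n)$ have order $2$.
\begin{enumerate}
\item If $n\equiv6\pmod8$ and $[g]\in\bP_{n+2}$, then $[g]=0$.
\item If $n\equiv0\pmod8$, then $\alpha([g])=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Lemma~\ref{lem:dirac} to the manifold $X$ of Lemma~\ref{lem:closing}. Fourth roots of unity are congruent to $1$ modulo $1+i$, so the vanishing of the trace shows that $\hat A(X)$ is even. Since $k$ is even, $a_kn_k$ is odd. So $y(X)$ is even by \eqref{equ:numbers}, and $[g]=0$.

For (ii), choose a $g$-invariant metric on $S^n$ and a lift $\hat g$ to the spinor bundle. These give a locally product metric and a spin structure on $M_g=(S^n\times\bfR)/\bfZ$. The square of its Dirac operator is $D_{S^n}^2-\partial_t^2$. So its harmonic spinors are the $\hat g$-invariant elements of $K^+\oplus K^-$, where $K^\pm$ are the spaces of harmonic half-spinors on $S^n$. Every element of $\langle\hat g\rangle\subset\{\pm1,\pm\hat g\}$ has trace zero on $K^+-K^-$, by Lemma~\ref{lem:dirac} and since $\hat A(S^n)=0$. Hence the invariants in $K^+$ and $K^-$ have the same dimension, and $\alpha(M_g)=0$. Both spin structures on $S^n\times S^1$ extend over $D^{n+1}\times S^1$, so $\alpha([g])=\alpha(M_g)$.
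\end{proof}

\subsection{Odd prime powers}\label{sec:odd}
Let $N$ be a power of an odd prime $p$, and $\omega=e^{2\pi i/N}$. Let $h$ be a diffeomorphism of a closed oriented even-dimensional manifold with $h^N=\id$, whose fixed set $F$ is a rational homology sphere of dimension $2j>0$. Decompose the complexified normal bundle of $F$ as $\bigoplus_{0\neq a\in\bfZ/N}\nu_a$, where $h$ acts on $\nu_a$ by $\omega^a$, and set
\[x_a=\ch_j(\nu_a)[F]\quad\text{and}\quad\textstyle \Lambda(h)=\sum_ax_a\omega^a.\]
Note that $x_{-a}=(-1)^jx_a$.

In the $G$-signature theorem \cite[Theorem 6.12]{AS}, a Chern root $z$ of $\nu_a$ contributes a factor $\coth(z/2+\pi ia/N)$, where one $a$ is taken from each pair $\pm a$. The logarithmic derivative of $\coth(z/2)$ is $-1/\sinh(z)$, and $F$ has rational cohomology only in degrees $0$ and $2j$. So the signature of $h^u$, for $u$ prime to $p$, is a nonzero multiple of $\sum_ax_a\varphi(ua/N)$, where $\varphi$ is the $(j-1)$st derivative of $1/\sin(2\pi t)=\cot(\pi t)-\cot(2\pi t)$. Writing $\kappa$ for the $(j-1)$st derivative of $\cot(\pi t)$, this sum equals
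\begin{equation}\label{equ:signature}
\textstyle\sum_a\big(x_{2a}-2^{j-1}x_a\big)\,\kappa(2ua/N).
\end{equation}

\begin{lem}[Ewing]\label{lem:ewing}
If the ambient manifold is a mod $p$ homology sphere, then $x_{2a}=2^{j-1}x_a$ for all $a$. In particular $x=0$ if $j>1$.
\end{lem}

\begin{proof}
Set $\delta_a=x_{2a}-2^{j-1}x_a$. By induction on $N$, applied to the fixed set of $h^{N/p}$, we have $\delta_a=0$ if $p$ divides $a$. The sums \eqref{equ:signature} vanish, since the ambient manifold has no rational cohomology in the middle degree. Let $\chi$ be a Dirichlet character modulo $N$ with $\chi(-1)=(-1)^j$. The partial fraction expansion of the cotangent shows that $\sum_u\chi(u)\kappa(u/N)$ is a nonzero multiple of $L(j,\chi)$, which is nonzero. Multiplying \eqref{equ:signature} by $\chi(u)$ and summing over $u$ thus gives $\sum_a\delta_a\bar\chi(a)=0$. For characters of the other parity this holds because $\delta_{-a}=(-1)^j\delta_a$. So $\delta=0$. The last claim follows as $2$ has finite order modulo $N$.
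\end{proof}

For $N=p$, let $v$ be the valuation on $\bfZ[\omega]$ with $v(1-\omega)=1$.

\begin{prop}\label{prop:odd}
Let $n=2q$ with $q$ odd, and let $p$ be an odd prime dividing $|\bP_{n+2}|$. Let $g\in\Diff^+(S^n)$ have order a power of $p$ and satisfy $[g]\in\bP_{n+2}$.
\begin{enumerate}
\item If $[g]\neq0$, then $\ord_p(2)<q$.
\item If $g$ has order $p$, then $[g]\neq0$ if and only if the fixed set of $g$ is $2$-dimensional and $v(\Lambda(g))=q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $m$ be the order of $g$, let $X$ be as in Lemma~\ref{lem:closing}, and choose a fixed point $\ast\in X$. Since $m$ is odd, the action lifts to the spinor bundle. Let $I$ be the character of the equivariant index of the Dirac operator twisted by $E=(TX-T_\ast X)\otimes\bfC$. As $X$ is almost parallelisable, \eqref{equ:numbers} gives $I(1)=\pm a_kj_k\,y(X)$, and $a_kj_k$ is prime to $p$.

An element $h\neq1$ has the same fixed set $F$ in $X$ as in $S^n$. We compute $I(h)$ by the fixed point formula \cite{AS}. If $F$ consists of two points, then $I(h)=0$. Indeed, if a cyclic group of odd prime power order acts smoothly on a sphere with exactly two fixed points, then the two tangent representations are isomorphic \cite{AB,Sanchez}. If $\dim F>0$, then the equivariant Chern character of $E|_F$ at $h$ is concentrated in the top degree, where it evaluates to $\Lambda(h)$. So
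\begin{equation}\label{equ:index}
\textstyle I(h)=\pm\Lambda(h)\big/\prod_{\lambda}(\lambda^{1/2}-\lambda^{-1/2}),
\end{equation}
with one factor for each pair $\lambda^{\pm1}$ of eigenvalues of $h$ on the normal bundle of $F$ in $X$. By Lemma~\ref{lem:ewing}, this vanishes unless $\dim F=2$.

If $I(h)=0$ for all $h\neq1$, then $m$ divides $I(1)$, so $[g]=0$ by Lemma~\ref{lem:closing}. Thus if $[g]\neq0$, then some $h$ has $\dim F=2$ and $x_a\neq0$ for some $a$. By Lemma~\ref{lem:ewing}, the odd function $x$ is constant on the orbit $O$ of $a$ under multiplication by $2$. So $O$ and $-O$ are disjoint and consist of eigenvalue indices of the normal bundle of $F$ in $S^n$, which has rank $2q-2$. Hence $\ord_p(2)\le|O|\le q-1$, which proves (i).

For $m=p$ we have $I(1)\equiv I(g)$ modulo $1-\omega$. So $[g]\neq0$ if and only if $v(I(g))=0$. If $\dim F=2$, then the denominator in \eqref{equ:index} has $q$ factors, each of valuation $1$. This proves (ii).
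\end{proof}

\subsection{Proofs of Theorem~\ref{thm:C}, Theorem~\ref{thm:A}~(i), and Corollary~\ref{cor:D}}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $n=2q$, so $q\ge3$ is odd. By the Bang--Zsigmondy theorem there is a prime $p$ with $\ord_p(2)=q$. It divides $2^q-1$ and hence $|\bP_{n+2}|$. If a diffeomorphism of finite order represented a generator, then a power $g$ of it with exponent prime to $p$ would have order a power of $p$ and satisfy $[g]\neq0$. This contradicts Proposition~\ref{prop:odd}~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}~(i)]
For $n\equiv2\pmod4$ this follows from Theorem~\ref{thm:C}. For $n\equiv0\pmod8$, the group $\Theta_{n+1}$ contains an element of order $2$ with nontrivial $\alpha$-invariant \cite[Theorem 1.1]{CSS}. By Proposition~\ref{prop:involutions}~(ii), no involution represents it.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
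Given such a metric, the Cheeger--Gromoll theorem \cite{CG} splits the universal cover isometrically as $Y\times\bfR$ with $Y$ closed. A generator of the fundamental group acts by an orientation-preserving isometry $g$ of $Y$ and a translation, so the manifold is the mapping torus of $g$. A lift of $S^n\times\{\ast\}$ and a distant slice $Y\times\{t\}$ bound an $h$-cobordism, so $Y\cong S^n$. By (c) in Section~\ref{sec:recall}, we have $[g]=\pm\Sigma$. But each component of the compact isometry group of $Y$ contains an element of finite order, which contradicts Theorem~\ref{thm:C}.
\end{proof}

\section{Actions fixing a $2$-sphere and the proof of Theorem~\ref{thm:B}}

It remains to construct the actions that Proposition~\ref{prop:odd} permits.

\begin{prop}\label{prop:existence}
Let $n=2q$ with $q$ odd, and let $p$ be an odd prime such that $e=\ord_p(2)$ is a proper divisor of $q$. There is a $g\in\Diff^+(S^n)$ of order $p$ with $0\neq[g]\in\bP_{n+2}$.
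\end{prop}

The proof has three steps: we choose the normal bundle of the fixed set, realise it in a homotopy sphere, and then correct the smooth structure. Throughout, $C$ is the cyclic group of order $p$ with a chosen generator, $\omega=e^{2\pi i/p}$, and $r=q-1$. Note that $e\ge3$ is odd, so $r\ge8$, and that $p$ divides $2^q-1$ and hence $|\bP_{n+2}|$.

\subsection{Choosing the normal bundle}
Call $x\colon\bfF_p^\times\to\bfZ$ \emph{admissible} if $x_{-a}=-x_a$ and $x_{2a}=x_a$ for all $a$, and set $\Lambda_x=\sum_ax_a\omega^a$.

\begin{lem}\label{lem:arithmetic}
There is an admissible $x$ with $v(\Lambda_x)=q$ whose support has at most $2r$ elements.
\end{lem}

\begin{proof}
The subgroup $\langle-1,2\rangle\le\bfF_p^\times$ has order $2e$. Let $c_1,\ldots,c_w$ represent its cosets, so $w=(p-1)/2e$. The values of an admissible $x$ at the $c_l$ may be chosen freely. There is an isomorphism $\bfZ[\omega]/p\cong\bfF_p[t]/t^{p-1}$ taking $\omega$ to the truncated exponential of $t$. It takes $\Lambda_x$ to
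\[2e\sum_{i\in\{e,3e,\ldots,(2w-1)e\}}\frac{t^i}{i!}\sum_{l=1}^wx_{c_l}c_l^i.\]
The $c_l^{2e}$ are distinct. By Vandermonde's determinant, for each $1\le u\le w$ there is thus an admissible $x^{(u)}$ supported on $u$ cosets with $v(\Lambda_{x^{(u)}})=(2u-1)e$.

Write $q=(2u-1)e$. If $u\le w$, take $x=x^{(u)}$. If $u>w$, define $x$ by $\Lambda_x=(\Lambda_{x^{(1)}})^{2u-1}$, using that the $\omega^a$ with $a\neq0$ form a basis of $\bfZ[\omega]$. This $x$ is admissible, because $\Lambda_x$ is fixed by $\omega\mapsto\omega^2$ and negated by complex conjugation. In both cases the support has at most $2eu=q+e\le2r$ elements.
\end{proof}

Fix such an $x$. List one element $a_i$ from each pair $\pm a$ in its support, and set $b_i=x_{a_i}$. Extend the list to length $r$ by terms with $a_i=1$ and $b_i=0$. Let $V=\bfC^r$ be the representation of $C$ with weights $a_i$, and let $L=S(V)/C$. For $M\in\bfZ$, let $\nu^M\to S^2$ be the $C$-vector bundle with fibre $V$ whose $i$th summand has Chern number $Mb_i$. It is clutched by the $M$th power of a loop $\gamma$ of diagonal rotations of $V$. Its invariants in the sense of Section~\ref{sec:odd} are the numbers $Mx_a$.

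\subsection{Realising it in a homotopy sphere}\label{sec:surgery}
Write $L^{2m+1}$ for the standard lens spaces. For $Y\in\{\SG,\GO,\BSO,\cokJ\}$ the groups $[S^2\wedge L^{2m+1}_+,Y]$ are finite. We denote the inverse limit over $m$ of their $p$-primary parts by $\Gamma(Y)$. By the Segal conjecture for $C$ \cite{AGM}, the group $\Gamma(\SG)$ is the $p$-completion of the second stable homotopy group of $BC_+$, which is zero. Since inverse limits of finite groups are exact, we conclude that
\begin{equation}\label{equ:segal}
\Gamma(\cokJ)=0\quad\text{and}\quad\Gamma(\GO)\longrightarrow\Gamma(\BSO)\text{ is injective.}
\end{equation}
The map in \eqref{equ:segal} is the one that takes the underlying vector bundle.

\begin{lem}\label{lem:sphere}
For some $M$ prime to $p$, there is a smooth $C$-action on a homotopy $n$-sphere $S$ with fixed set $S^2$ and normal bundle $\nu^M$.
\end{lem}

\begin{proof}
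\emph{A fibre homotopy trivialisation.} Equivariant maps $S(\nu^1)\to S(V)$ are sections of an $S(V)$-bundle over the $(2r+1)$-manifold $E=S(\nu^1)/C$. The obstructions to extending the identity from one fibre lie in $\oH^{2r}(E,L;\bfZ)\cong\bfZ/p$ and $\oH^{2r+1}(E,L;\bfZ/2)$. The first group surjects onto $\oH^{2r}(E;\bfZ)\cong\oH_1(E)\cong\bfZ/p$, so the first obstruction is detected by the Euler class of $V$ on $E$.

Substituting $2a$ for $a$ shows that $\sum_ax_aa^{-1}=0$ in $\bfF_p$, so $\sum_ib_ia_i^{-1}=0$. In terms of the generators $s\in\oH^2(S^2)$ and $u\in\oH^2(BC)$, the equivariant Euler class of $\nu^1$ is therefore
\[\textstyle\prod_i(a_iu+b_is)=\prod_ia_iu\in\oH^{2r}(S^2\times BC;\bfZ),\]
which is that of $V$. As the former vanishes on $E$, so does the first obstruction. The second vanishes after doubling the loop. So $\gamma^2$ is nullhomotopic through equivariant self-equivalences of $S(V)$.

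A nullhomotopy gives a self-equivalence of $D^2\times L$ which is a diffeomorphism on the boundary, and hence an element $z$ of the middle group in the surgery exact sequence of abelian groups \cite[\S10]{Wall}
\[L^h_{n}(\bfZ[C])\longrightarrow\mathcal S^h_\partial(D^2\times L)\longrightarrow[S^2\wedge L_+,\GO].\]
Gluing on a second copy of $D^2\times L$ turns $l\cdot z$ into a fibre homotopy equivalence $S(\nu^{2l})/C\to S^2\times L$. We show that $z$ has finite order prime to $p$.

\smallskip

\noindent\emph{The normal invariant.} Fibrewise join with the identity of $S(V')$, for free representations $V'$, gives fibre homotopy equivalences to $S^2\times S(V\oplus V')/C$. They are transverse to $S^2\times L$ and restrict to the given one. So the $p$-primary part of the normal invariant of $z$ is the restriction of a class $\zeta\in\Gamma(\GO)$, whose underlying vector bundle is $\rho=\pm(\nu^2-V)\in\Gamma(\BSO)$.

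Complexification, Bott periodicity, and evaluation of characters embed $\Gamma(\BSO)$ in $\widetilde K(BC)\cong(1-\omega)\bfZ_p[\omega]$, and take $\rho$ to $\pm2\Lambda_x$. The Adams operation $\psi^2$ corresponds to twice the automorphism $\omega\mapsto\omega^2$, the factor $2$ coming from the Bott class. So $(\psi^2-1)\rho=\rho$. By the Adams conjecture, $\psi^2-1$ lifts at $p$ to a map $\ell\colon\BSO\to\GO$ \cite[Chapter 5]{MM}, and \eqref{equ:segal} gives $\zeta=\ell\circ\rho$. Now $\widetilde K(L)\cong(1-\omega)\bfZ[\omega]/(1-\omega)^r$ and $v(\Lambda_x)=q>r$. So $\rho$ is null on $S^2\wedge L_+$, and hence so is $\zeta$. Consequently, for some $l$ prime to $p$, the element $l\cdot z$ is the image of some $\theta\in L^h_n(\bfZ[C])$.

\smallskip

\noindent\emph{The surgery obstruction.} Realise $\theta$ by a normal cobordism $U$ from $S^2\times L$ to $S(\nu^{2l})/C$, and use its $C$-cover $\widetilde U$ to form the closed $C$-manifold
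\begin{equation}\label{equ:glued}
D(\nu^{2l})\cup\widetilde U\cup(D^3\times S(V)).
\end{equation}
Its equivariant signature is the multisignature of $\theta$. It vanishes at the identity because $n\equiv2\pmod4$. It vanishes at the other elements by \eqref{equ:signature} with $j=1$, because $x$ is admissible. The kernel of the multisignature on $L^h_n(\bfZ[C])$ is a finite $2$-group \cite[\S13A]{Wall}. So after multiplying $l$ by a power of $2$ we have $l\cdot z=0$, and we may take $U$ to be an $h$-cobordism. Then \eqref{equ:glued} is homotopy equivalent to $(S^2\times D(V))\cup(D^3\times S(V))=S^n$, so it is the required manifold $S$, with $M=2l$.
\end{proof}

\subsection{Correcting the smooth structure}
The sphere $S$ may be exotic, and the class of the generator need not lie in $\bP_{n+2}$. As in Proposition~\ref{prop:twist}, we control both by changing the smoothing of the free part of the quotient.

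\begin{lem}\label{lem:correct}
In Lemma~\ref{lem:sphere} one can arrange that $S=S^n$ and that the generator $g\in C$ satisfies $[g]\in\bP_{n+2}$.
\end{lem}

\begin{proof}
Write $D=D(\nu^M)\subset S$ and $Y=(S\setminus\mathrm{int}\,D)/C$. For a $C$-space $Z$, set $Z_m=Z\times_CS^{2m+1}$, so $S_0$ is the mapping torus of $g$. Collapsing the complement of an invariant disc around a fixed point $\ast$ gives an equivariant map of degree one from $S$ to the linear sphere $S'=T_\ast S\cup\{\infty\}$. It induces homotopy equivalences $S_m\to S'_m$, which are diffeomorphisms near $\{\ast\}\times L^{2m+1}$. Let $\beta_m\in[S_m,\cokJ]$ be the components of their $p$-local normal invariants in the splitting (a). These classes are compatible as $m$ varies.

The restriction of $\beta_m$ to $D_m\simeq S^2\times L^{2m+1}$ is trivial on $\{\ast\}\times L^{2m+1}$. So these restrictions define an element of $\Gamma(\cokJ)$, and they all vanish by \eqref{equ:segal}. Thus $\beta_m$ is pulled back from $S_m/D_m$. The map $S_m\setminus\mathrm{int}\,D_m\to Y$ is a bundle with fibre $S^{2m+1}$. For large $m$ it has a section, and any two lifts of a map from an $(n+1)$-dimensional complex to $Y$ are fibrewise homotopic. It follows that $\beta_0$ is the pullback of a class $\beta\in[Y/\partial Y,\cokJ]$.

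By (b), we can lift $\beta$ to $[Y/\partial Y,\TO]$. Change the smoothing of $Y$ relative to its boundary by this lift or its negative, and pull the result back to $S$. This keeps the action smooth and does not affect $D$. It changes the normal invariant of $S_0\to S'_0\cong S^n\times S^1$ by the pullback of $\pm\beta$, so for one choice of sign it makes $\beta_0$ zero. Also $[S^n\times S^1,\BSO]$ vanishes at $p$, since $n\equiv2\pmod4$. So the normal invariant of $S_0\to S^n\times S^1$ is now trivial at $p$.

Restricting to a fibre and using $\bP_{n+1}=0$, we see that $S\in\Theta_n$ has order prime to $p$. So $S=-p\cdot\Sigma$ for some $\Sigma$ of order prime to $p$. Taking the connected sum with $\Sigma$ at each point of a free orbit makes $S$ standard, and does not change normal invariants at $p$.

Now $S_0\cong(S^n\times S^1)\sharp[g]$. Every self-equivalence of $S^n\times S^1$ is homotopic to a diffeomorphism, as their group is generated by two reflections and the twist by a loop in $\SO(n+1)$. Moreover, the top cell of $S^n\times S^1$ splits off stably. Hence the normal invariant of $[g]$ is trivial at $p$. Since $p\cdot[g]=0$, it is trivial, so $[g]\in\bP_{n+2}$.
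\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
The diffeomorphism $g$ of Lemma~\ref{lem:correct} has fixed set $S^2$ and satisfies $v(\Lambda(g))=v(M\Lambda_x)=q$. So $[g]\neq0$ by Proposition~\ref{prop:odd}~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
For $n\equiv0\pmod4$, the group $\bP_{n+2}$ has order at most $2$ and is realisable by Proposition~\ref{prop:kervaire}. So let $n=2q$ with $q$ odd. Then $\bP_{n+2}$ is not realisable, by Theorem~\ref{thm:C}. Its subgroup of order $2$ is realisable for $n\equiv2\pmod8$ by Corollary~\ref{cor:two-mod-eight}, and is not realisable for $n\equiv6\pmod8$ by Proposition~\ref{prop:involutions}~(i).

For odd $p$, the condition in (ii) is sufficient by Proposition~\ref{prop:existence}. Conversely, suppose that $g$ has order $p$ and $0\neq[g]\in\bP_{n+2}$. By Proposition~\ref{prop:odd} we have $\ord_p(2)<q$, the fixed set is $2$-dimensional, and $v(\Lambda(g))=q$. By Lemma~\ref{lem:ewing}, the element $\Lambda(g)$ is fixed by the automorphism $\omega\mapsto\omega^2$. This automorphism acts on $(1-\omega)^q\bfZ[\omega]/(1-\omega)^{q+1}\cong\bfF_p$ as multiplication by $2^q$. So $2^q\equiv1\pmod p$, and $\ord_p(2)$ is a proper divisor of $q$.\qed

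\end{document}
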